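\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{exs}{Examples}
\newenvironment{examples}{\begin{exs}\begin{enumerate}}{\end{enumerate}\end{exs}}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}
\newcommand{\cb}{{\mathrm{cb}}}
\newcommand{\ap}{{\mathrm{ap}}}
\newcommand{\Acb}{A_{\cb}}
\newcommand{\Mcb}{{\mathcal M}_{\cb}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\WAP}{\operatorname{WAP}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tensor}{\hat{\otimes}}

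\title{Factorization and Connes-amenability \\ in the $\cb$-multiplier norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a locally compact group $G$, let $\Acb(G)$ be the completion of the Fourier algebra in the $\cb$-multiplier norm. We show that $G$ is weakly amenable if and only if $\Acb(G)$ is spanned by products. If $G$ is weakly amenable and discrete, then its Cowling--Haagerup constant is exactly the best constant in such factorizations, even when infinite sums are allowed. We also show that a discrete group with property $(\mathrm T^\ast)$ is residually finite whenever its $\cb$-multiplier algebra is operator Connes-amenable. This yields a sofic group for which that algebra is not operator Connes-amenable. As an application of the first result, we characterize weak amenability by the automatic continuity of derivations on $\Acb(G)$.
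\end{abstract}

\section*{Introduction}

H.\ Leptin proved that a locally compact group $G$ is amenable precisely when its Fourier algebra $A(G)$, defined by P.\ Eymard in \cite{Eym}, possesses a bounded approximate identity (\cite{Lep}). By Cohen's theorem, every element of $A(G)$ is then a product. V.\ Losert obtained a strong converse: if $A(G)$ is merely spanned by products, then $G$ is amenable (\cite{Los}). Amenability is thus encoded in the purely algebraic structure of $A(G)$, and B.\ E.\ Forrest went on to characterize it through the automatic continuity of derivations (\cite{For}).

Many non-amenable groups, such as the free groups, are weakly amenable: $A(G)$ has an approximate identity that is bounded in the norm of the algebra $\Mcb(A(G))$ of completely bounded multipliers (\cite{dCH}). The optimal bound is the Cowling--Haagerup constant $\Lambda(G)$, which takes the value $2n-1$ for $\Sp(n,1)$ and its lattices (\cite{CH}). In \cite{FRS}, Forrest, V.\ Runde, and N.\ Spronk explored how far the closure $\Acb(G)$ of $A(G)$ in $\Mcb(A(G))$ is to weak amenability what $A(G)$ is to amenability. The analogy has its limits: J.\ Crann and Z.\ Tanko found weakly amenable, non-discrete groups for which $\Acb(G)$ is not operator amenable (\cite{CT}).

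In this paper, we first show that the analogy does hold for factorization, and in a sharp form. The group $G$ is weakly amenable if and only if $\Acb(G)$ is spanned by products (Theorem \ref{weakfac}). If $G$ is weakly amenable and discrete, then $\Lambda(G)$ is the infimum of those $C$ for which every $u \in \Acb(G)$ can be written as
\[
  u = \sum_{j=1}^\infty v_j w_j \qquad\text{with}\qquad \sum_{j=1}^\infty \|v_j\| \, \|w_j\| \leq C \|u\|
\]
(Theorem \ref{constant}). We then turn to the question, posed in \cite{FRS}, for which $G$ the algebra $\Mcb(A(G))$ is operator Connes-amenable. For discrete groups with property $(\mathrm T^\ast)$ of U.\ Haagerup, S.\ Knudby, and T.\ de Laat (\cite{HKL}), we prove that residual finiteness is necessary (Theorem \ref{connes}). It follows that a sofic group constructed by A.\ Thom fails the condition. All three theorems rest on the invariant mean on $\Mcb(A(G))$. In the last section, we derive the counterpart of Forrest's theorem.

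These results stop short of the two main problems raised in \cite{FRS}: we do not determine when $\Acb(G)$ is operator amenable or operator biprojective. In particular, we decide neither question for hyperbolic groups. The obstacle to an operator space version of Theorem \ref{constant} is described at the end of Section 2.

\section{Preliminaries}

We follow \cite{Dal} for Banach algebras and \cite{ER} for operator spaces.

Let $G$ be a locally compact group. Throughout, the norm of a function on $G$ is its norm in $\Mcb(A(G))$ unless indicated otherwise. A function $u$ belongs to $\Mcb(A(G))$ if and only if there are bounded, continuous maps $P$ and $Q$ from $G$ into a Hilbert space with
\begin{equation} \label{BF}
  u(y^{-1}x) = \langle P(x), Q(y) \rangle \qquad (x,y \in G),
\end{equation}
and $\|u\|$ is the infimum of the numbers $\|P\|_\infty \|Q\|_\infty$ (\cite{BF}). Hence $\|u\|_\infty \leq \|u\|$, and complex conjugation and translations are isometries of $\Mcb(A(G))$ and of $\Acb(G)$. For a closed subgroup $H$, restriction maps $\Mcb(A(G))$ contractively into $\Mcb(A(H))$ and $\Acb(G)$ into $\Acb(H)$. If $G$ is discrete, extension by zero embeds $\Acb(H)$ isometrically into $\Acb(G)$.

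The space $\Mcb(A(G))$ is the dual of a completion of $L^1(G)$ (\cite{dCH}). For discrete $G$, its $w^\ast$-topology agrees on bounded sets with that of pointwise convergence. The algebra $\Acb(G)$ is regular with character space $G$, and the compactly supported functions in $A(G)$ are dense in it (\cite[Proposition 2.2]{FRS}).

\begin{definition}
The \emph{Cowling--Haagerup constant} $\Lambda(G) \in [1,\infty]$ is the infimum of those $C$ for which a net in $\{ u \in A(G) : \|u\| \leq C \}$ converges to $1$ uniformly on compact sets. If $\Lambda(G) < \infty$, then $G$ is called \emph{weakly amenable}.
\end{definition}

For each $C > \Lambda(G)$, the algebra $\Acb(G)$ has an approximate identity bounded by $C$ (\cite[Proposition 1.1]{CH}). Moreover, uniform convergence on compact sets may be replaced by $w^\ast$-convergence without changing $\Lambda(G)$ (\cite[Theorem 1.12]{HK}). Let $\B(G)$ denote the $w^\ast$-closure of the closed unit ball of $\Acb(G)$. With the convention $1/\infty = 0$, we thus have
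\begin{equation} \label{Lambda}
  \frac{1}{\Lambda(G)} = \sup \{ t \geq 0 : t 1 \in \B(G) \}.
\end{equation}

We write $\WAP(G)$ for the $C^\ast$-algebra of weakly almost periodic functions on $G$. The following facts can be found in \cite{Bur} and \cite[Section 3]{HKL}:
\begin{enumerate}[\rm (a)]
\item $\Mcb(A(G)) \subset \WAP(G)$, and all functions in $\WAP(G)$ are left and right uniformly continuous.
\item $\WAP(G)$ has a two-sided invariant mean $m = m_G$, whose restriction is the only left invariant mean on $\Mcb(A(G))$. For $u \in \WAP(G)$, the uniformly closed convex hull of the left translates of $u$ is weakly compact and contains the constant $m(u)$.
\item Every $u \in \WAP(G)$ has a unique decomposition $u = u_{\ap} + u_0$, where $u_{\ap}$ is almost periodic and $m(|u_0|) = 0$.
\end{enumerate}

\begin{definition}[\cite{HKL}]
The group $G$ has \emph{property $(\mathrm T^\ast)$} if $m$ is $w^\ast$-continuous on $\Mcb(A(G))$.
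\end{definition}

Property $(\mathrm T^\ast)$ implies Kazhdan's property $(\mathrm T)$ and passes to quotients (\cite[Section 5]{HKL}).

Finally, $\Mcb(A(G))$ inherits an operator space structure from the completely bounded operators on $A(G)$. Its multiplication is completely contractive, and translations act on it by complete isometries. A dual operator bimodule over $\Mcb(A(G))$ is called \emph{normal} if both actions are separately $w^\ast$-continuous.

\begin{definition}[\cite{RS}]
The algebra $\Mcb(A(G))$ is \emph{operator Connes-amenable} if all its $w^\ast$-continuous, completely bounded derivations into normal, dual operator bimodules are inner.
\end{definition}

\section{Factorization in $\Acb(G)$ and the Cowling--Haagerup constant}

For a Banach algebra $\A$, let $\A^2$ be the linear span of all products in $\A$. Every compactly supported function in $A(G)$ is a product, so that $\Acb(G)^2$ is always dense in $\Acb(G)$.

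We need two lemmas for our first theorem.

\begin{lemma} \label{mean}
Let $G$ be a locally compact group. Then $|m(u)| \leq 1/\Lambda(G)$ for all $u \in \B(G)$.
\end{lemma}

\begin{proof}
The set $\B(G)$ is absolutely convex, translation invariant, bounded, and $w^\ast$-closed. A bounded sequence in $\Mcb(A(G))$ that converges uniformly also converges in the $w^\ast$-topology. By (b), the constant $m(u)$ therefore lies in $\B(G)$, and so does $|m(u)|$. Now apply (\ref{Lambda}).
\end{proof}

\begin{lemma} \label{baire}
Let $G$ be a locally compact group such that $\Acb(G)^2$ has at most countable codimension in $\Acb(G)$. Then there is $n \in \mathbb N$ with the following property: for each $u$ in the closed unit ball of $\Acb(G)$ and each $r \in \mathbb N$, there is a subset $V$ of that ball with at most $2nr$ elements such that
\[
  |u(x)| \leq 2n \max_{v \in V} |v(x)|^2 + 2^{-r} \qquad (x \in G).
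\]
\end{lemma}

\begin{proof}
Let $S_k$ consist of all sums $v_1 w_1 + \cdots + v_k w_k$ with factors in the unit ball. Then $\bigcup_k S_k = \Acb(G)^2$, $S_k + S_l \subset S_{k+l}$, and $t S_k \subset S_{lk}$ whenever $|t| \leq l$. By hypothesis, there are compact sets $K_k$ with $\Acb(G) = \bigcup_k (S_k + K_k)$. By Baire's theorem, the closure of some $S_k + K_k$ has an interior point. Taking differences and rescaling, we find $l \in \mathbb N$ and a compact set $K$ such that the closure of $S_l + K$ contains the unit ball. As $\Acb(G)^2$ is dense, there is $l'$ such that each point of $K$ has distance less than $\frac14$ from $S_{l'}$. With $n := l + l'$, each point of the unit ball thus has distance less than $\frac12$ from $S_n$.

Applying this $r$ times, we obtain $p_0, \ldots, p_{r-1} \in S_n$ with $\| u - \sum_{i<r} 2^{-i} p_i \| \leq 2^{-r}$. The set $V$ of all factors occurring in $p_0, \ldots, p_{r-1}$ is as required.
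\end{proof}

\begin{theorem} \label{weakfac}
The following are equivalent for a locally compact group $G$:
\begin{items}
\item $G$ is weakly amenable;
\item every element of $\Acb(G)$ is a product of two elements of $\Acb(G)$;
\item $\Acb(G)^2 = \Acb(G)$;
\item $\Acb(G)^2$ has at most countable codimension in $\Acb(G)$.
\end{items}
\end{theorem}

\begin{proof}
Cohen's factorization theorem gives (i) $\Longrightarrow$ (ii), and (ii) $\Longrightarrow$ (iii) $\Longrightarrow$ (iv) is obvious.

(iv) $\Longrightarrow$ (i): Let $n$ be as in Lemma \ref{baire}. Fix a non-empty, compact set $K \subset G$, and put
\[
  N := \inf \{ \|u\| : \text{$u \in \Acb(G)$, $|u| \geq 1$ on $K$} \} \in [1,\infty).
\]
Choose $u$ in the unit ball with $|u| \geq \frac{1}{2N}$ on $K$. Let $r$ be the least integer with $2^r \geq 16nN$, and set $\delta := (8nN)^{-1/2}$. Note that $2^{-r} \leq \frac{1}{4N}$ and $2^{-r} \leq \frac{\delta}{2}$.

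Lemma \ref{baire} provides a set $V$ of at most $2nr$ elements of the unit ball with $\max_{v \in V} |v| \geq \delta$ on $K$. Applying the lemma once more to each $v \in V$, we get a set $W$ of at most $(2nr)^2$ elements of the unit ball with $\max_{w \in W} |w|^2 \geq \frac{\delta}{4n}$ on $K$. Since $\sum_{w \in W} |w|^2$ belongs to $\Acb(G)$, it follows that $N \leq 4n(2nr)^2 (8nN)^{1/2}$, and thus
\[
  N \leq 2048 \, n^7 \big( \log_2 (32nN) \big)^4.
\]
Hence $N < C$ for a constant $C$ that does not depend on $K$.

For every compact $K$, we can therefore choose $u_K$ in the unit ball with $|u_K| \geq 1/C$ on $K$. Let $u \in \B(G)$ be a $w^\ast$-cluster point of the net $(|u_K|^2)_K$. Integration against non-negative, compactly supported functions shows that $u \geq C^{-2}$. By Lemma \ref{mean}, we have $\Lambda(G) \leq C^2$.
\end{proof}

\begin{remark}
The uniform bound on $N$ is, in substance, due to H.\ G.\ Feichtinger, C.\ C.\ Graham, and E.\ H.\ Lakien (\cite{FGL}), whose method also underlies \cite{Los}; we have included a proof for completeness. The step from this bound to weak amenability is supplied by Lemma \ref{mean}.
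\end{remark}

The argument depends on having few summands, and it gives no sharp constant. We now admit infinite sums.

\begin{definition}
The \emph{factorization constant} $\kappa(G) \in [1,\infty]$ is the infimum of those $C$ such that every $u \in \Acb(G)$ has the form $u = \sum_{j=1}^\infty v_j w_j$ with $v_j, w_j \in \Acb(G)$ and $\sum_{j=1}^\infty \|v_j\| \, \|w_j\| \leq C\|u\|$.
\end{definition}

By the open mapping theorem, $\kappa(G)$ is finite if and only if multiplication maps the Banach space projective tensor square of $\Acb(G)$ onto $\Acb(G)$.

For $u \in \B(G)$ and discrete $G$, Lemma \ref{mean} bounds $m(|u|^{2k})$ by $1/\Lambda(G)$. The crucial point is that these means in fact decay like $\Lambda(G)^{-2k}$. To prove this, we induce multipliers along a cocycle, a technique that goes back to Haagerup (\cite{Haa}; see also \cite{CH}). Here, the cocycle comes from the Bohr compactification.

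\begin{proposition} \label{bohr}
Let $G$ be a discrete group, and let $u \in \B(G)$. Then $\|u_{\ap}\|_\infty \leq 1/\Lambda(G)$. Consequently,
\[
  m(|u|^k) \leq \Lambda(G)^{-k} \qquad (k \in \mathbb N).
\]
\end{proposition}

\begin{proof}
Since $\B(G)$ and the decomposition in (c) are translation invariant, the first assertion follows once we show that $|u_{\ap}(e)| \leq 1/\Lambda(G)$.

Let $\iota \colon G \to K$ be the Bohr compactification, equip $K$ with its normalized Haar measure, and write $s\omega$ for $\iota(s)\omega$. There is $f \in C(K)$ with $u_{\ap} = f \circ \iota$. Given $\epsilon > 0$, choose an open neighborhood $U$ of the identity in $K$ such that $|f - u_{\ap}(e)| \leq \epsilon$ on $UU^{-1}$. As $\iota(G)$ is dense, there are $g_1, \ldots, g_n \in G$ with $K = \bigcup_i g_i U$. Choose a Borel map $\gamma \colon K \to \{ g_1, \ldots, g_n \}$ with $\gamma(\omega)^{-1} \omega \in U$ for all $\omega$, and define
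\[
  c(s,\omega) := \gamma(s\omega)^{-1} s \, \gamma(\omega) \in G \qquad (s \in G, \, \omega \in K).
\]
Then
\begin{equation} \label{small}
  \iota(c(s,\omega)) = \big( \gamma(s\omega)^{-1} s\omega \big) \big( \gamma(\omega)^{-1} \omega \big)^{-1} \in UU^{-1}.
\end{equation}

For $v \in \Mcb(A(G))$, set
\[
  (Tv)(s) := \int_K v(c(s,\omega)) \, d\omega = \sum_{i,j=1}^n h_{i,j}(s) \, v(g_i^{-1} s g_j),
\]
where the functions $h_{i,j} \colon G \to [0,1]$ do not depend on $v$. If $P$ and $Q$ represent $v$ as in (\ref{BF}), then the substitution $\omega \mapsto x^{-1}\omega$ gives
\[
  (Tv)(y^{-1}x) = \int_K \big\langle P(x \gamma(x^{-1}\omega)), Q(y \gamma(y^{-1}\omega)) \big\rangle \, d\omega \qquad (x,y \in G).
\]
Hence $T$ is a contraction on $\Mcb(A(G))$. It also preserves finiteness of supports and is continuous for pointwise convergence. Therefore $T\B(G) \subset \B(G)$.

By (\ref{small}), we have
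\[
  |(Tu)(s) - u_{\ap}(e)| \leq \epsilon + \sum_{i,j=1}^n |u_0(g_i^{-1} s g_j)| \qquad (s \in G).
\]
The sum on the right has mean zero, so that $|m(Tu) - u_{\ap}(e)| \leq \epsilon$. Lemma \ref{mean} now yields $|u_{\ap}(e)| \leq 1/\Lambda(G) + \epsilon$, which proves the first assertion.

Finally, $\big| |u|^k - |u_{\ap}|^k \big|$ is dominated by a multiple of $|u_0|$, so that $m(|u|^k) = m(|u_{\ap}|^k)$.
\end{proof}

The mean need not be $w^\ast$-continuous, so Proposition \ref{bohr} does not pass to closed convex hulls automatically. We get around this with the following known form of the ergodic theorem, whose short proof we give.

\begin{lemma} \label{ergodic}
Let $G$ be a countable, discrete group. Then there are probability measures $\mu_1, \mu_2, \ldots$ on $G$ such that $\int u \, d\mu_n \to m(u)$ for all $u \in \WAP(G)$.
\end{lemma}

\begin{proof}
Let $\nu$ be a probability measure on $G$ with full support, and put $(Su)(x) := \sum_{g} \nu(g) u(gx)$. Let $u \in \WAP(G)$ be real-valued. By (b) and the mean ergodic theorem, $\frac1n \sum_{j=1}^n S^j u$ converges uniformly to some $h \in \WAP(G)$ with $Sh = h$ and $m(h) = m(u)$.

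Choose $x_i \in G$ with $h(x_i) \to \sup h$. Since $Sh = h$ and $\nu$ has full support, $h(gx_i) \to \sup h$ for every $g \in G$. The right translates of $h$ form a relatively weakly compact set, so that the functions $h(\cdot \, x_i)$ converge weakly to the constant $\sup h$. Hence $m(h) = \sup h$, and likewise $m(h) = \inf h$. Thus $h$ is the constant $m(u)$, and $\mu_n := \frac1n \sum_{j=1}^n \nu^{\ast j}$ has the required property.
\end{proof}

This brings us to the main result of the section:

\begin{theorem} \label{constant}
Let $G$ be a weakly amenable, locally compact group. Then
\[
  \Lambda(\Gamma) \leq \kappa(G) \leq \Lambda(G)
\]
for every discrete subgroup $\Gamma$ of $G$. In particular, $\kappa(G) = \Lambda(G)$ if $G$ is discrete, or if $G$ is second countable and contains a lattice.
\end{theorem}

\begin{proof}
Let $L > \Lambda(G)$, so that $\Acb(G)$ has an approximate identity bounded by $L$. For $u \in \Acb(G)$ and $\epsilon > 0$, Cohen's theorem gives a factorization $u = vw$ with $\|v\| \leq L$ and $\|w - u\| \leq \epsilon \|u\|$. This proves that $\kappa(G) \leq \Lambda(G)$.

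Since $\Lambda(\Gamma)$ is the supremum of the constants of the countable subgroups of $\Gamma$, we may suppose that $\Gamma$ is countable. Let $C > \kappa(G)$ and $k \in \mathbb N$. By induction on $k$, for every $u$ in the unit ball of $\Acb(G)$, the function $C^{1-k}u$ lies in the norm closed convex hull of the products of $k$ elements of that ball. Set
\[
  \Pi_k := \{ v_1 \cdots v_k : v_1, \ldots, v_k \in \B(\Gamma) \}.
\]
This is a compact subset of the metrizable space $\mathbb C^\Gamma$. The constant $1/L$ is a pointwise limit of elements of the unit ball of $\Acb(G)$. Restricting to $\Gamma$, we see that the constant $C^{1-k}/L$ lies in the closed convex hull of $\Pi_k$ in $\mathbb C^\Gamma$. Hence there is a Borel probability measure $\sigma$ on $\Pi_k$ with
\[
  \int_{\Pi_k} w(s) \, d\sigma(w) = \frac{C^{1-k}}{L} \qquad (s \in \Gamma).
\]
Integrate this identity against the measures of Lemma \ref{ergodic}. By dominated convergence, we obtain
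\[
  \int_{\Pi_k} m_\Gamma(w) \, d\sigma(w) = \frac{C^{1-k}}{L}.
\]
On the other hand, for $w = v_1 \cdots v_k \in \Pi_k$, Proposition \ref{bohr} yields
\[
  |m_\Gamma(w)| \leq \frac1k \sum_{j=1}^k m_\Gamma(|v_j|^k) \leq \Lambda(\Gamma)^{-k}.
\]
It follows that $\Lambda(\Gamma)^k \leq L C^{k-1}$. Taking $k$-th roots and letting $k \to \infty$, we get $\Lambda(\Gamma) \leq C$.

The last assertion holds because a lattice has the same Cowling--Haagerup constant as the ambient group (\cite{Haa}).
\end{proof}

\begin{corollary} \label{subgroups}
Let $G$ be any discrete group. Then $\kappa(G) \geq \Lambda(H)$ for every weakly amenable subgroup $H$ of $G$.
\end{corollary}

\begin{proof}
Extending by zero, factoring, and restricting, we see that $\kappa(H) \leq \kappa(G)$. By Theorem \ref{constant}, $\kappa(H) = \Lambda(H)$.
\end{proof}

\begin{examples}
\item Let $n \geq 2$, and let $\Gamma_n$ be a lattice in $\Sp(n,1)$. Then $\kappa(\Gamma_n) = \kappa(\Sp(n,1)) = 2n-1$.
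\item The group $G = \bigoplus_{n \geq 2} \Gamma_n$ is residually finite and an increasing union of weakly amenable groups. By Corollary \ref{subgroups}, some element of $\Acb(G)$ is not of the form $\sum_j v_j w_j$ with $\sum_j \|v_j\| \, \|w_j\| < \infty$.
\end{examples}

\begin{remark}
We have not shown that $\kappa(G) < \infty$ alone forces weak amenability. Nor does the second example disprove operator biprojectivity. The operator space projective tensor product allows matrix-valued factors of unbounded size, and Proposition \ref{bohr} does not apply to their limits.
\end{remark}

\section{Operator Connes-amenability of $\Mcb(A(G))$ for rigid $G$}

By \cite[Proposition 2.1]{FRS}, $\Mcb(A(G))$ is operator Connes-amenable provided that $G$ has the approximation property and $C^\ast(G)$ is residually finite-dimensional. In this section, we obtain a necessary condition for groups with property $(\mathrm T^\ast)$. It is modeled on E.\ Kirchberg's theorem that a Kazhdan group with the factorization property is residually finite (\cite{Kir}).

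The first lemma adapts the usual construction of a virtual diagonal. We write $\Tensor$ for the projective tensor product of operator spaces, and we view elements of the algebraic tensor square of $\Mcb(A(G))$ as functions on $G \times G$.

\begin{lemma} \label{diagonal}
Let $G$ be a discrete group such that $\A := \Mcb(A(G))$ is operator Connes-amenable. Then there is a net $(w_\alpha)_\alpha$ in $\A \otimes \A$ that is bounded in $\A \Tensor \A$ and converges pointwise to the indicator function of the diagonal of $G \times G$.
\end{lemma}

\begin{proof}
Let $E_\ast$ be the closed linear span of the point evaluations in $(\A \Tensor \A)^\ast$. It is a submodule, and the elements of $E := (E_\ast)^\ast$ are determined by the functions they define on $G \times G$. The module actions are given by
\[
  (u \cdot x \cdot v)(s,t) = u(s) x(s,t) v(t) \qquad (u,v \in \A, \, x \in E).
\]
For $x \in E$ and $\phi \in E_\ast$, the functionals $u \mapsto \langle \phi, u \cdot x \rangle$ and $u \mapsto \langle \phi, x \cdot u \rangle$ are norm limits of linear combinations of point evaluations, and so are $w^\ast$-continuous. Thus $E$ is normal. Its $w^\ast$-closed submodule $E_0$ of elements vanishing on the diagonal is again a normal, dual operator bimodule.

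Let $\mathbf 1 \in E$ be the image of $1 \otimes 1$. Then $Du := u \cdot \mathbf 1 - \mathbf 1 \cdot u$ defines a $w^\ast$-continuous, completely bounded derivation into $E_0$. By hypothesis, it is implemented by some $x \in E_0$, which means that
\[
  (u(s) - u(t))(1 - x(s,t)) = 0 \qquad (u \in \A, \, s,t \in G).
\]
Hence $\mathbf 1 - x$ is the indicator function of the diagonal. Extend it to an element of $(\A \Tensor \A)^{\ast\ast}$ by the Hahn--Banach theorem, and apply Goldstine's theorem.
\end{proof}

\begin{theorem} \label{connes}
Let $G$ be a discrete group with property $(\mathrm T^\ast)$ such that $\Mcb(A(G))$ is operator Connes-amenable. Then $G$ is residually finite.
\end{theorem}

\begin{proof}
Let $(w_\alpha)_\alpha$ be as in Lemma \ref{diagonal}. For $g \in G$, define $w_{\alpha,g}(t) := w_\alpha(gt,t)$ and $f_\alpha(g) := m(w_{\alpha,g})$. Translation and multiplication are completely contractive, so that $(w_{\alpha,g})_\alpha$ is bounded in $\Mcb(A(G))$. It converges pointwise to $1$ if $g = e$, and to $0$ otherwise. Property $(\mathrm T^\ast)$ thus yields
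\begin{equation} \label{separate}
  f_\alpha(e) \to 1 \qquad\text{and}\qquad f_\alpha(g) \to 0 \quad (g \neq e).
\end{equation}

Each $f_\alpha$ is almost periodic. Indeed, it is a finite sum of functions
\[
  g \mapsto m\big( u(g \, \cdot) v \big) = m\big( u_{\ap}(g \, \cdot) v \big) \qquad (u,v \in \Mcb(A(G))).
\]
If $u_{\ap}$ is a linear combination of coefficients of a finite-dimensional unitary representation, then so is this function. In general, $u_{\ap}$ is a uniform limit of such combinations.

By (\ref{separate}), the finite-dimensional unitary representations separate the points of $G$. Having property $(\mathrm T)$, the group $G$ is finitely generated. Mal'cev's theorem on finitely generated linear groups now shows that $G$ is residually finite.
\end{proof}

To apply Theorem \ref{connes}, we have to verify property $(\mathrm T^\ast)$ for a suitable discrete group. We do so by combining the Mautner phenomenon with induction from a lattice, again as in \cite{Haa}.

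\begin{lemma} \label{lattice}
Let $\Gamma$ be a lattice in a second countable, locally compact group $G$, and let $H$ be a closed subgroup of $G$. Suppose that:
\begin{items}
\item there are probability measures $\mu_n$ on $H$ with $\int u \, d\mu_n \to m_H(u)$ uniformly on the unit ball of $\Mcb(A(H))$;
\item $G$ is generated by $H$ and those $g \in G$ for which there are $a_k \in H$ with $a_k g a_k^{-1} \to e$.
\end{items}
Then $\Gamma$ has property $(\mathrm T^\ast)$.
\end{lemma}

\begin{proof}
We first claim that $m_G(v) = m_H(v|_H)$ for $v \in \WAP(G)$. By the Ryll-Nardzewski theorem, the closed convex hull of the left $H$-translates of $v$ contains a left $H$-invariant function $v'$. If $g$ and $a_k$ are as in (ii), then uniform continuity gives
\[
  v'(gx) - v'(x) = v'\big( (a_k g a_k^{-1}) a_k x \big) - v'(a_k x) \to 0 \qquad (x \in G).
\]
Hence $v'$ is constant, and its value equals both means.

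Let $\Omega$ be a Borel set such that $G$ is the disjoint union of the sets $\Omega\gamma$ for $\gamma \in \Gamma$, and normalize the Haar measure of the unimodular group $G$ so that $|\Omega| = 1$. For $u \in \Mcb(A(\Gamma))$, define $\tilde u(\omega\gamma^{-1}) := u(\gamma)$ for $\omega \in \Omega$ and $\gamma \in \Gamma$, and put
\[
  u_\xi(g) := \int_G \xi(x) \tilde u(g^{-1}x) \, dx \qquad (\xi \in L^1(G), \, g \in G).
\]
Let $X$ be a Borel subset of some $\Omega\gamma_0$, and let $P$ and $Q$ represent $u$ as in (\ref{BF}). Then
\[
  u_{1_X}(h^{-1}g) = \sum_{\gamma \in \Gamma} u(\gamma) \, |g\Omega \cap hX\gamma|
  = \int_\Omega \Big\langle \sum_{\alpha \in \Gamma} 1_{g\Omega}(\omega\alpha) P(\alpha), \sum_{\beta \in \Gamma} 1_{hX}(\omega\beta) Q(\beta) \Big\rangle \, d\omega,
\]
and each sum in the integrand has at most one non-zero term. Thus $u_{1_X} \in \Mcb(A(G))$ and $\|u_{1_X}\| \leq \|u\|$. Such functions $1_X$ span a dense subspace of $L^1(G)$, and $\|u_\xi\|_\infty \leq \|\xi\|_1 \|u\|_\infty$. Hence $u_\xi \in \WAP(G)$ for all $\xi$.

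The bounded functional $\xi \mapsto m_G(u_\xi)$ on $L^1(G)$ is left invariant, and so equals $c(u) \int_G \xi$ for a scalar $c(u)$. Clearly, $c$ is a mean on $\Mcb(A(\Gamma))$. It is left invariant because $u_{1_{\Omega\gamma_0}} = (u(\gamma_0^{-1} \, \cdot))_{1_\Omega}$. By (b) and the claim,
\[
  m_\Gamma(u) = c(u) = m_G(u_{1_\Omega}) = m_H(u_{1_\Omega}|_H).
\]
For each $n$, the functional
\[
  u \mapsto \int_H u_{1_\Omega} \, d\mu_n = \sum_{\gamma \in \Gamma} u(\gamma) \int_H |h\Omega \cap \Omega\gamma| \, d\mu_n(h)
\]
is given by a probability measure on $\Gamma$, and is therefore $w^\ast$-continuous. By (i), these functionals converge to $m_\Gamma$ in norm. Hence $m_\Gamma$ is $w^\ast$-continuous.
\end{proof}

Condition (i) holds if $H$ is a finite product of groups $\SL(3,k)$ over local fields $k$. Indeed, a factorization (\ref{BF}) is a bounded two-step representation through a Hilbert space in the sense of M.\ de la Salle. By \cite[Theorem 1.3]{dlS}, there are thus probability measures $\mu_n$ on $H$ such that $\int u \, d\mu_n$ converges uniformly on the unit ball of $\Mcb(A(H))$ to a translation invariant functional. By (b), this functional is $m_H$.

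\begin{corollary}
There is a finitely generated group $G$ that is locally embeddable into finite groups, and hence sofic, such that $\Mcb(A(G))$ is not operator Connes-amenable.
\end{corollary}

\begin{proof}
We use the group of \cite[Section 2]{Tho}. For a commutative ring $R$, let $G_0(R)$ consist of the $5 \times 5$ matrices over $R$ of the block form
\[
  \begin{pmatrix} 1 & \ast & \ast \\ 0 & a & \ast \\ 0 & 0 & 1 \end{pmatrix} \qquad (a \in \SL(3,R)).
\]
Fix a prime $p$, and let $\Gamma := G_0(\mathbb F_p[t,t^{-1}])$. Let $G$ be the quotient of $\Gamma$ by the central subgroup of elementary matrices $e_{1,5}(f)$ with $f \in \mathbb F_p[t]$. Thom shows that $G$ is finitely generated, locally embeddable into finite groups, and not residually finite.

The group $\Gamma$ is a lattice in $G_0(k_1) \times G_0(k_2)$, where $k_1 = \mathbb F_p((t))$ and $k_2 = \mathbb F_p((t^{-1}))$. This product is generated by $H := \SL(3,k_1) \times \SL(3,k_2)$ together with the elementary matrices $e_{1,j}(f)$ and $e_{j,5}(f)$, $j = 2,3,4$, in either factor. Each of these matrices is contracted to the identity by a sequence of diagonal matrices in $H$. By Lemma \ref{lattice}, $\Gamma$ has property $(\mathrm T^\ast)$, and so does its quotient $G$. Now apply Theorem \ref{connes}.
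\end{proof}

\section{Automatic continuity on $\Acb(G)$: an application}

We conclude by carrying the main result of \cite{For} over to weak amenability. As in \cite{FRS}, we set $I_{\cb}(F) := \{ u \in \Acb(G) : u|_F \equiv 0 \}$ for closed $F \subset G$.

\begin{lemma} \label{finite}
Let $G$ be a weakly amenable, locally compact group, and let $I$ be a closed ideal of $\Acb(G)$ with finite hull $F$. Then $I = I_{\cb}(F)$, and $I$ has a bounded approximate identity.
\end{lemma}

\begin{proof}
Let $J_0$ consist of the functions in $A(G)$ with compact support disjoint from $F$. Regularity gives $J_0 \subset I \subset I_{\cb}(F)$. Finite sets are of synthesis for $A(G)$ (\cite{Eym}), and hence for $\Acb(G)$ (\cite[Proposition 3.1]{FRS}). Thus $J_0$ is dense in $I_{\cb}(F)$, and $I = I_{\cb}(F)$.

Let $(e_\alpha)_\alpha$ be an approximate identity for $\Acb(G)$ bounded by $C$, and let $K \subset G \setminus F$ be compact. For $x \in F$, choose $g_x \in A(G)$ with $\|g_x\|_{A(G)} = g_x(x) = 1$ that vanishes on $K \cup (F \setminus \{x\})$. The functions $e'_\alpha := (1 - \sum_{x \in F} g_x) e_\alpha$ lie in $I$ and have norm at most $(1 + |F|)C$. For $u \in J_0$ with support in $K$, we have $u e'_\alpha = u e_\alpha \to u$. As $J_0$ is dense in $I$, the assertion follows.
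\end{proof}

\begin{theorem}
The following are equivalent for a locally compact group $G$:
\begin{items}
\item $G$ is weakly amenable;
\item every derivation from $\Acb(G)$ into a Banach $\Acb(G)$-bimodule is continuous;
\item every ideal of finite codimension in $\Acb(G)$ is closed;
\item every homomorphism from $\Acb(G)$ into a finite-dimensional algebra is continuous.
\end{items}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii): We follow the classical argument of J.\ R.\ Ringrose (\cite{Rin}). Let $D \colon \Acb(G) \to E$ be a derivation; after renorming $E$, we may suppose that the actions are contractive. Let $I$ consist of those $a$ for which $b \mapsto a \cdot Db$, or equivalently $b \mapsto D(ab)$, is continuous. This is an ideal, and it is closed by the Banach--Steinhaus theorem.

Assume that the hull of $I$ is infinite. Then there are points $x_n$ in the hull and functions $a_n \in A(G)$ with pairwise disjoint supports such that $\|a_n\| \leq 1$ and $a_n(x_n) \neq 0$. Since $a_n^2 \notin I$, there are $b_n$ with $\|b_n\| \leq 2^{-n}$ and $\|D(a_n^2 b_n)\| \geq n + \|Da_n\|$. For $c := \sum_{n=1}^\infty a_n b_n$, we get
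\[
  \|Dc\| \geq \|a_n \cdot Dc\| = \|D(a_n^2 b_n) - (Da_n) \cdot c\| \geq n \qquad (n \in \mathbb N),
\]
which is absurd.

By Lemma \ref{finite}, $I$ thus has finite codimension and a bounded approximate identity. By Cohen's theorem, each null sequence $(u_n)_n$ in $I$ can be written as $u_n = a w_n$ with $a \in I$ and $w_n \to 0$, so that $Du_n \to 0$. Hence $D$ is continuous on $I$, and therefore on $\Acb(G)$.

(i) $\Longrightarrow$ (iii): Let $I$ be an ideal of finite codimension. Its closure $\bar I$ has finite hull and hence a bounded approximate identity. Assume that the finite-dimensional algebra $\mathfrak B := \bar I/I$ is non-zero. By Cohen's theorem, any finitely many elements of $\bar I$ have a common factor, so that $\mathfrak B = a\mathfrak B$ for some $a \in \mathfrak B$. Multiplication by $a$ is then bijective, and $\mathfrak B$ has an identity and thus a character. The resulting character of $\bar I$ is continuous and vanishes on the dense subspace $I$, which is impossible.

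(iii) $\Longrightarrow$ (iv) is clear.

Finally, suppose that (i) fails. By Theorem \ref{weakfac}, there is a non-zero linear functional on $\Acb(G)$ that vanishes on the dense subspace $\Acb(G)^2$; it is necessarily discontinuous. This functional is a derivation into $\mathbb C$ with the zero actions and a homomorphism into $\mathbb C$ with the zero product. Hence both (ii) and (iv) fail.
\end{proof}

\end{document}
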